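\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\TT}{\mathfrak{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A simple finite-energy percolation without anchored expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pete and Tim\'ar answered a question of Hermon and Hutchcroft by constructing an invariant percolation on the 4-regular tree whose infinite clusters, after a small Bernoulli noise, have no anchored expansion. We prove their theorem with a simpler example and a short elementary argument. The example is a random translate of one fixed configuration, in which the state of an edge depends only on its height in a canopy tree. It works for every positive noise level below $1/3$.
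\end{abstract}

\section{Introduction}

This note contains a short proof of the theorem of Pete and Tim\'ar \cite{PT} that settled the following question in the negative. The definitions and some history come after the statement.

\begin{question}[Hermon and Hutchcroft {\cite[Question 5.5]{HH}}]\label{q.HH}
Take an ergodic invariant bond percolation on a nonamenable unimodular transitive graph, and flip the state of each edge independently with probability $\eps>0$.
\begin{enumerate}
\item[{\bf (A)}] Does every infinite cluster of the resulting configuration have anchored expansion?
\item[{\bf (B)}] Does the cluster $C_o$ of a fixed vertex satisfy $\P(m\le |C_o|<\infty)\le e^{-cm}$ for some $c>0$ and all large $m$?
\end{enumerate}
\end{question}

A random set of edges of a graph is an {\it invariant percolation} if its law is preserved by all automorphisms. It is {\it ergodic} if every automorphism-invariant event has probability 0 or 1. For a set $K$ of vertices in an infinite connected graph $G$ of bounded degree, write $\partial K$ for the set of edges of $G$ with exactly one endpoint in $K$. We say that $G$ has {\it anchored expansion} if
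$$
\inf\big\{|\partial K|/|K| : K\text{ is finite and connected, } o\in K\big\}>0.
$$
This does not depend on the choice of the vertex $o$. When $G$ is a percolation cluster, $\partial K$ consists of open edges only.

Anchored expansion was introduced by Benjamini, Lyons and Schramm \cite{BLS}, and Vir\'ag \cite{Virag} showed that it forces simple random walk to have positive speed. For Bernoulli percolation on nonamenable transitive graphs, it was established for $p$ close to 1 in \cite{CPP}. Hermon and Hutchcroft \cite{HH} proved both (A) and (B) for all $p>p_c$, and versions for arbitrary transitive graphs have recently appeared in \cite{DERST,DLRSV}. The theorem of \cite{PT} shows that finite energy cannot replace independence in these results. We prove it with an explicit range of parameters, where \cite{PT} takes $\eps,\delta>0$ sufficiently small.

\begin{theorem}\label{main}
The 4-regular tree $\TT$ carries an ergodic invariant bond percolation $\omega$ with the following property. Let $0<\eps<1/3$ and $0\le\delta<1/2$, and let $\eta^\eps$ and $\eta_\delta$ be Bernoulli$(\eps)$ and Bernoulli$(\delta)$ bond percolations, independent of each other and of $\omega$. Then the cluster of a fixed vertex in $(\omega\cup\eta^\eps)\setminus\eta_\delta$ is infinite with positive probability, and, conditioned on being infinite, it almost surely has no anchored expansion. The same holds for the symmetric difference $\omega\,\triangle\,\eta^\eps$.
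\end{theorem}

The overall strategy is that of Pete and Tim\'ar. Canopy trees are joined at their leaves by 3-regular trees. A large open piece of a canopy tree is sealed off from below by a thick layer of closed edges, and so becomes a trap. A 3-regular tree then offers many independent attempts at reaching a trap by a short path. In \cite{PT} the canopy trees are entirely open, and the closed layers are extra trees of random depths attached to their leaves. Invariance and ergodicity are derived from the theory of unimodular random graphs, and the size of a trap is controlled by a large deviation estimate for branching processes.

Our simplification is to place the closed layers inside the canopy trees, at deterministic heights. This also blocks the way to the traps, but the noise reopens a path of length $\ell$ with probability $e^{-O(\ell)}$, which we can afford. No random decoration is then needed, so invariance and ergodicity can be checked by hand. We can also afford an exponentially small probability for the trap itself, so a first moment bound replaces the large deviation estimate.

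Related devices have been used before. Benjamini, H\"aggstr\"om and Schramm \cite{BHS} use thick closed annuli to build an invariant percolation on $\mathbb{Z}^d$ that behaves badly even after sprinkling. Height-dependent modifications of the canopy tree appear in \cite{AH,MT}.

\section{Construction of the invariant percolation}

For an integer $k\ge 0$, let $k^-:=\max\{k-1,0\}$, and let $L(k)$ be the list $(k+1,k^-,k^-,k^-)$. Note that $j$ occurs in $L(k)$ if and only if $k$ occurs in $L(j)$. Call $h:V(\TT)\to\{0,1,2,\dots\}$ a {\it height function} if, for every vertex $x$, the heights of the four neighbors of $x$ are the entries of $L(h(x))$ in some order.

The unique higher neighbor of $x$ is its {\it parent}. If $h(x)\geq 1$, the other three neighbors are its {\it children}. The {\it height of an edge} is the larger of the heights of its endpoints, and edges of height 0 are called {\it flat}. The flat edges form disjoint 3-regular trees. The components formed by the other edges are the {\it canopy trees}, whose leaves are the vertices of height 0. This picture is the covering construction of \cite[Section 3]{PT} applied to an undecorated canopy tree. Apart from the rule at height 0, it is also familiar from Nagao's tree lattice \cite[Section II.1.6]{Serre}.

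Sample a height function as follows. Fix a vertex $o$, and let $h(o)=k$ with probability $\pi_k:=2\cdot 3^{-k-1}$. Assign the entries of $L(h(o))$ to the neighbors of $o$ in a uniformly random order. Then proceed outwards: at each vertex $x\neq o$, one entry of $L(h(x))$ is already taken by the neighbor towards $o$, and the other three are assigned to the remaining neighbors in an independent uniformly random order. Define
$$
\omega:=\big\{\text{flat edges}\big\}\ \cup\ \bigcup_{n\ge 1}\big\{\text{edges with height in } (n^3,\,n^3+n]\big\}.
$$

\begin{proposition}\label{p.inv}
The percolation $\omega$ is invariant and ergodic.
\end{proposition}

\begin{proof}
It is enough to prove both claims for $h$. Let $o'$ be a neighbor of $o$. The pair $(h(o),h(o'))$ equals $(k,k+1)$ with probability $\pi_k/4$, and $(k+1,k)$ with probability $3\pi_{k+1}/4=\pi_k/4$. Its only other possible value is $(0,0)$, so its law is symmetric. Given this pair, the two sides of the edge $oo'$ are filled in independently and by the same rule. Hence starting from $o'$ gives the same law as starting from $o$. By connectedness, the law does not depend on the starting vertex at all. Since the procedure uses nothing but this vertex and the graph structure, $h$ is invariant.

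Any two height functions differ by an automorphism of $\TT$: map a zero of the first to a zero of the second, and extend the map outwards, matching neighbors of equal heights. So an invariant event contains either all height functions or none.
\end{proof}

\section{Expansion properties of the noised clusters}

From now on we condition on $h$; the argument works for every height function. In both noised configurations of Theorem~\ref{main}, the edges are then independent. Those in $\omega$ are open with some probability $a$, and the others with some probability $b$, where
$$
0<b<1/3\qquad\text{and}\qquad 1/2<a\le 1.
$$
Indeed, $(a,b)=(1-\delta,\,\eps(1-\delta))$ in the first case, and $(a,b)=(1-\eps,\,\eps)$ in the second. The word ``open'' will always refer to the noised configuration, and $C_o$ is the open cluster of $o$.

For a vertex $w$ of height $n^3+n$, let $D_w$ consist of $w$ and those of its descendants that are joined to it by an open path. Call $w$ a {\it trap} if $|D_w|\ge (3a)^n/2$ and $D_w$ has no vertex of height 0. In that case, the only edge leaving $D_w$ that can be open is the one from $w$ to its parent.

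\begin{lemma}\label{l.trap}
For all large $n$, a vertex $w$ of height $n^3+n$ is a trap with probability at least $a^n/4$.
\end{lemma}

\begin{proof}
Going down from $w$, the first $n$ layers of edges are in $\omega$. The next $n^2$ layers are not, because $n^3-n^2\ge (n-1)^3+(n-1)$. Let $X$ be the number of vertices of $D_w$ at height $n^3$. Then $X\le 3^n$, so
$$
(3a)^n=\E X\le (3a)^n/2+3^n\,\P\big(X\ge (3a)^n/2\big),
$$
and the last probability is at least $a^n/2$. On the other hand, $D_w$ can reach height 0 only if it has a vertex at height $n^3-n^2$. The expected number of such vertices is $(3a)^n(3b)^{n^2}$, which is less than $a^n/4$ for large $n$, since $3b<1$.
\end{proof}

For each vertex $y$ of height 0 and each $n\geq 1$, fix a sibling $w_n(y)$ of the ancestor of $y$ at height $n^3+n$. Say that $y$ is {\it $n$-good} if $w_n(y)$ is a trap and the path from $y$ to $w_n(y)$ is open. This path has $n^3+n+2$ edges, none of them below $w_n(y)$, so the two requirements are independent. Thus, for large $n$,
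\begin{equation}\label{e.good}
\P(y\text{ is $n$-good})\ \ge\ b^{\,n^3+n+2}\,a^n/4\ \ge\ b^{\,2n^3}.
\end{equation}
The event depends only on the canopy tree of $y$, and its probability is the same for all $y$.

Put $\theta:=a-1/2>0$. Let $\cF_r$ be the $\sigma$-field generated by the states of the edges in the ball of radius $r$ around $o$ in $\TT$. Let $N$ be the event that $C_o$ is infinite and has no anchored expansion.

\begin{proposition}\label{p.chance}
Let $x$ be a vertex of height 0 at distance $r\geq 0$ from $o$. Then $\P(N\mid\cF_r)\ge\theta$ on the event $\{x\in C_o\}$.
\end{proposition}

\begin{proof}
Every vertex of height 0 has at least two flat edges leading away from $o$. So we can fix an infinite binary tree $B$ of flat edges that is rooted at $x$ and grows away from $o$. Since $\TT$ has no cycles, distinct vertices of $B$ lie in distinct canopy trees. Hence, for fixed $n$, they are $n$-good independently of each other and of the edges of $B$.

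Let $q_j$ be the probability that $x$ is joined by an open path to an $n$-good vertex in generation $j$ of $B$. Then $q_{j+1}=f(q_j)$, where $f(q):=1-(1-aq)^2$. This function is increasing on $[0,1]$, and
$$
f(q)\ge q(2a-q)\ge(1+\theta)q\qquad\text{for } 0\le q\le\theta.
$$
By induction, $q_j\ge\min\{(1+\theta)^jq_0,\,\theta\}$. Since $q_0\ge b^{2n^3}$ by \eqref{e.good}, we get $q_{n^4}\ge\theta$ for all large $n$.

Let $A$ be the event that, for infinitely many $n$, there is an open path from $x$ to an $n$-good vertex $y_n$ in generation $n^4$ of $B$. By Fatou's lemma, $\P(A)\ge\theta$. Moreover, $A$ is independent of $\cF_r$, because it is determined by $B$ and the canopy trees of the vertices of $B$ other than $x$, and these have no edge in the ball of radius $r$.

It remains to check that $A\cap\{x\in C_o\}\subset N$. On this event, for each $n$ as above, the path $P_n$ from $o$ to the trap $w=w_n(y_n)$ is open and has $O(n^4)$ vertices, with $r$ fixed. The set $K_n:=V(P_n)\cup D_w$ is finite, connected in $C_o$, and contains $o$. Every open edge leaving it has an endpoint on $P_n$. Therefore
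$$
|\partial K_n|\le 4|V(P_n)|=O(n^4)\qquad\text{and}\qquad |K_n|\ge (3a)^n/2 .
$$
As $3a>1$, the cluster $C_o$ is infinite and $|\partial K_n|/|K_n|\to0$ along these $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Invariance and ergodicity were shown in Proposition~\ref{p.inv}. The event $h(o)=0$ has probability $2/3$, and on it, Proposition~\ref{p.chance} with $x=o$ shows that $C_o$ is infinite with probability at least $\theta$.

Next, for any $h$, almost surely every infinite self-avoiding open path visits infinitely many vertices of height 0. Indeed, once a self-avoiding path steps from a vertex to a child, it has to keep descending until height 0. So a path with finitely many such visits eventually steps only to parents. There are countably many upward rays, and each has infinitely many edges outside $\omega$, so almost surely none of them is open.

An infinite cluster contains an infinite self-avoiding open path. Hence, almost surely on $\{|C_o|=\infty\}$, Proposition~\ref{p.chance} gives $\P(N\mid\cF_r)\ge\theta$ for infinitely many $r$. The $\sigma$-fields $\cF_r$ increase and together generate the whole configuration, so L\'evy's 0--1 law \cite[Section 14.2]{W} says that $\P(N\mid\cF_r)\to\mathbf{1}_N$ almost surely. Thus $N$ holds almost surely on $\{|C_o|=\infty\}$. Averaging over $h$ completes the proof.
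\end{proof}

The failure of (B) can be read off directly as well. With probability at least $\pi_{n^3+n}(1-b)\,a^n/4$, the vertex $o$ has height $n^3+n$, is a trap, and has a closed edge to its parent. Then $C_o=D_o$, so
$$
\P\big((3a)^n/2\le|C_o|<\infty\big)\ge e^{-O(n^3)}.
$$

Finally, the hypothesis $\eps>0$ is essential for this example. The infinite clusters of $\omega$ itself are 3-regular trees, hence nonamenable, and it is the added edges that destroy anchored expansion.

\begin{thebibliography}{99}

\bibitem{AH}
O. Angel and T. Hutchcroft.
Counterexamples for percolation on unimodular random graphs.
In {\it Unimodularity in randomly generated graphs}, Contemp. Math. 719, Amer. Math. Soc., 2018, pp.~11--28.

\bibitem{BHS}
I. Benjamini, O. H\"aggstr\"om and O. Schramm.
On the effect of adding $\eps$-Bernoulli percolation to everywhere percolating subgraphs of $\mathbb{Z}^d$.
{\it J. Math. Phys.} {\bf 41} (2000), 1294--1297.

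\bibitem{BLS}
I. Benjamini, R. Lyons and O. Schramm.
Percolation perturbations in potential theory and random walks.
In {\it Random walks and discrete potential theory (Cortona, 1997)}, Cambridge Univ. Press, 1999, pp.~56--84.

\bibitem{CPP}
D. Chen and Y. Peres, with an appendix by G. Pete.
Anchored expansion, percolation and speed.
{\it Ann. Probab.} {\bf 32} (2004), 2978--2995.

\bibitem{DERST}
S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion.
Supercritical sharpness of percolation.
{\tt arXiv:2603.03257}.

\bibitem{DLRSV}
S. Diskin, L. Lichev, R. Ramanan Radhakrishnan, B. Sudakov and L. Verhoeven.
Anchored isoperimetry in percolation.
{\tt arXiv:2610.38941}.

\bibitem{HH}
J. Hermon and T. Hutchcroft.
Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution.
{\it Invent. Math.} {\bf 224} (2021), 445--486. {\tt arXiv:1904.10448v3}.

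\bibitem{MT}
P. Mester and \'A. Tim\'ar.
A unimodular random graph with large upper growth and no growth.
{\tt arXiv:2411.18465}.

\bibitem{PT}
G. Pete and \'A. Tim\'ar.
Finite-energy infinite clusters without anchored expansion.
{\it Bernoulli} {\bf 27} (2021), 2353--2361. {\tt arXiv:2011.01377}.

\bibitem{Serre}
J.-P. Serre.
{\it Trees}. Springer, 1980.

\bibitem{Virag}
B. Vir\'ag.
Anchored expansion and random walk.
{\it Geom. Funct. Anal.} {\bf 10} (2000), 1588--1605.

\bibitem{W}
D. Williams.
{\it Probability with Martingales}. Cambridge Univ. Press, 1991.

\end{thebibliography}
\end{document}
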